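\documentclass[pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\va{\bm a}
\def\vu{\bm u}
\def\ve{\bm e}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Skewness of the tangential acceleration of a fluid particle
without cross correlation of the noises}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the one-dimensional Laval-Dubrulle-Nazarenko model of Lagrangian
acceleration, skewness is introduced through a fitted cross
correlation $\lambda$ of two noises [A.K. Aringazin,
cond-mat/0305459]. We extend the model isotropically to any
dimension, let the velocity evolve as the integral of the
acceleration, and prove that no such parameter is needed. The growth
of the additive noise intensity with speed by itself skews the
acceleration along the trajectory, while the Cartesian components
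stay symmetric and the conditional mean acceleration vanishes. An
exact entropy balance fixes the sign of one odd moment for all
parameter values. For well separated time scales we obtain the
leading asymmetric part of the distribution and prove that it changes
sign only once as the acceleration magnitude grows. It follows that
the moments $\la p|p|^{q-1}\ra$ of the power $p$ are positive for
$0\le q<1$ and negative for every $q>1$. This is the flight-crash
pattern known from direct numerical simulations. The contribution of
a velocity-dependent $\lambda$ is also determined.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Introduction}

Laval, Dubrulle, and Nazarenko (LDN)~\cite{Laval} reduced the
small-scale dynamics of turbulence to a Langevin equation with a
multiplicative noise, an additive noise, and a turbulent viscosity.
Aringazin and Mazhitov~\cite{AM} applied it to a component of the
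Lagrangian acceleration. In their Random Intensity of Noise (RIN)
approach the additive noise intensity $\alpha$ grows with the
velocity, which accounts for the measured growth of the conditional
acceleration variance~\cite{Mordant}.

Aringazin~\cite{Aringazin} then included a cross correlation
$\lambda$ of the noises, and fitted the small asymmetry of the
measured distribution with $\lambda=-0.005$. A velocity-dependent
$\lambda$ was used in Ref.~\cite{Aringazin2}. In these works the
velocity is a frozen parameter. The distribution is therefore
symmetric at $\lambda=0$ whatever $\alpha$ is, and the sign of the
skewness is an input. Ref.~\cite{Aringazin} also pointed out that in
an isotropic flow skewness should be sought in the component $a_\tau$
along the trajectory, but did not calculate it.

That asymmetry has since been observed. L\'ev\^eque and
Naso~\cite{Leveque} found it in longitudinal Lagrangian velocity
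increments. Xu {\it et al.}~\cite{Xu} found that the power
$p=\vu\cdot\va$ has a negative third moment in both two and three
dimensions: particles gain energy slowly and lose it quickly
(flight-crash events). In direct numerical simulations (DNS), Cencini
{\it et al.}~\cite{Cencini} found that
\be\label{Aq}
{\cal A}_q=\la p|p|^{q-1}\ra
\ee
is positive for $q<1$ and negative for $q>1$.

Theory accounts for these signs only in part. The multifractal model
gives the scaling of ${\cal A}_q$ but not its sign~\cite{Cencini}.
Pumir {\it et al.}~\cite{Pumir} related $\la p^3\ra<0$ to vortex
stretching by means of decorrelation assumptions checked in DNS, an
argument confined to three dimensions. Sawford's
model~\cite{Sawford} and the recent models of Powdel and
Ray~\cite{Powdel} are time reversible, so that ${\cal A}_q=0$. The
closest work is that of Zamansky~\cite{Zamansky}. His vector model
combines an energy-dependent acceleration variance, a log-normal
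dissipation rate, and a nondiagonal diffusion tensor, and its
simulation gives a negatively skewed power. We know of no earlier
derivation of the signs of all the ${\cal A}_q$ from a dynamical
model.

In the present paper we derive them for the RIN extension of the LDN
model with $\lambda=0$. The pair $(\vu,\va)$ behaves as the position
and velocity of a Brownian particle, and $\alpha$ as its temperature.
The third moment of acceleration is then a heat flux in velocity
space, directed from high to low speeds. For a Brownian particle with
a Maxwellian local equilibrium, this flux and its entropy production
are well known~\cite{Spinney,Celani,Birrell}. Here the local
equilibrium is far from Gaussian and the flux has no closed form, so
that its sign requires a different argument.

Let $\vu,\va\in\mathbb R^d$, $d\ge1$, and denote $u=|\vu|$,
$r=|\va|$, $\ve=\vu/u$, and $a_\tau=\va\cdot\ve=r\cos\theta$. We
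consider the Stratonovich equations
\be\label{model}
\partial_t\vu=\eps\va,\quad
\partial_t\va=(\xi-\nu_{\rm t})\va+\bm\sigma-\eps\kappa\nabla_uV,
\ee
where $\nu_{\rm t}=\sqrt{\nu_0^2+B^2r^2}$, the wave number is scaled
to unity, and the zero-mean Gaussian noises obey
\begin{eqnarray}\label{noises}
\la\xi(t)\xi(t')\ra&=&2D\,\delta(t-t'),\nonumber\\
\la\sigma_i(t)\sigma_j(t')\ra&=&2\alpha(u)\delta_{ij}\,\delta(t-t'),\\
\la\xi(t)\sigma_i(t')\ra&=&2\lambda(u)e_i\,\delta(t-t').\nonumber
\end{eqnarray}
The velocity is measured in units of its {\it rms} value, and the
acceleration and time in dissipative units. Thus
$\eps\sim R_\lambda^{-1/2}$, where $R_\lambda$ is the Taylor-scale
Reynolds number. We write $\lambda=\eps\ell(u)$.

The generator of the process is
${\cal G}=L+\eps(T+\ell\Lambda)$, with
\begin{eqnarray}\label{generator}
&L=\alpha\nabla^2+DE^2-\nu_{\rm t}E,\quad E=\va\cdot\nabla,&\\
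&T=\va\cdot\nabla_u-\kappa\nabla_uV\cdot\nabla,\quad
\Lambda=(2E+1)\,\ve\cdot\nabla.&\nonumber
\end{eqnarray}
Here and below $\nabla$ without a subscript acts on $\va$. One has
$L\psi=P_0^{-1}\nabla\cdot(P_0A\nabla\psi)$, where
$A_{ij}=\alpha\delta_{ij}+Da_ia_j$ and
\be\label{P0}
P_0=\frac1{Z(\alpha)}\exp\Big[-\!\int_0^r\!xb(x)\,dx\Big],\quad
b=\frac{\nu_{\rm t}+dD}{\alpha+Dr^2},
\ee
with $Z$ the normalization. For $d=1$ this is the symmetric LDN
distribution of Ref.~\cite{AM}.

The last term in Eq.~(\ref{model}) is a restoring force, with a
potential $V(u)$, which keeps the velocity stationary. We fix it by
Thomson's well-mixed condition~\cite{Thomson} for the model with
constant $\alpha$ and $\lambda=0$: the density $e^{-V}P_0$ must be
stationary. This means $\ve\cdot\nabla(\kappa P_0)=-a_\tau P_0$, and
the only solution with $\kappa P_0$ vanishing at infinity is
\be\label{kappa}
\kappa=\frac1{P_0(r)}\int_r^\infty xP_0(x)\,dx .
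\ee
For $D=B=0$ and $V=u^2/2$ one recovers Sawford's model. Following the
RIN prescription, we then replace $\alpha$ by $\alpha(u)$ everywhere
and add nothing else.

Our assumptions are as follows. The constants $\nu_0$, $B$, $D$ are
positive. The quantities $\alpha>0$, $V$, and $\ell\ve$ are smooth in
$\vu$ and independent of $\eps$. Above some speed $R$, which may be
arbitrarily large, $\alpha$ is constant, $\ell=0$, and $V'=u$.
Finally, $0<\eps\le\eps_0$, where $\eps_0^2\ell^2<\alpha D$ for all
$u$; when $\lambda=0$ any $\eps_0$ is allowed.

In Sec.~\ref{Sec:State} we construct the stationary state and show
that its conditional mean acceleration is zero. The results on the
skewness are stated and proved in Sec.~\ref{Sec:Skewness}, and their
scope is discussed in Sec.~\ref{Sec:Conclusions}.

\section{The stationary state}\label{Sec:State}

\subsection{The local probability density function}\label{Sec:Local}

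We first fix $\vu$ and denote by $\la\cdot\ra_0$ the average over
$P_0$. Throughout, $c$ and $C$ are positive constants independent of
$\vu$ and $\eps$.

Since $rb\to B/D$ at large $r$, the tail of $P_0$ is exponential, and
for $r\ge1$ the integral $\int_r^\infty x^nP_0\,dx$ lies between two
constant multiples of $r^nP_0(r)$. In particular,
$c(1+r)\le\kappa\le C(1+r)$. We shall need the functions
\begin{eqnarray}
s&=&\partial_\alpha\ln P_0
=s|_{r=0}+\int_0^r\frac{xb(x)\,dx}{\alpha+Dx^2},\label{s}\\
z&=&2r^2b^2-2rb'-(2d+3)b.\label{z}
\end{eqnarray}
Both are bounded, and $s$ is {\em strictly increasing} in $r$. The
adjoint of $\Lambda$ is $\Lambda^*=(2E+2d+1)\ve\cdot\nabla$, which
gives $\Lambda^*P_0=a_\tau zP_0$.

A smooth density $e^{-U}$ with $\va\cdot\nabla U\ge cr$ at large $r$
satisfies the Poincar\'e inequality~\cite{Bakry}. Hence
\be\label{Poincare}
\la\psi^2\ra_0-\la\psi\ra_0^2\le C{\cal E}(\psi),\quad
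{\cal E}(\psi)=\la\nabla\psi\cdot A\nabla\psi\ra_0 ,
\ee
uniformly over the range of $\alpha$ because $s$ is bounded.

By the Lax-Milgram lemma, for each odd $g\in L^2(P_0)$ the equation
$-L\psi=g$ has an odd solution $\psi=Gg$ with finite ${\cal E}$, and
$G$ is a symmetric operator. There is no other odd solution in
$L^2(P_0)$. Indeed, if $L\psi=0$, multiplication by $\eta^2\psi$ with
a cutoff $\eta(r/n)$ gives
$\la\eta^2\nabla\psi\cdot A\nabla\psi\ra_0\le
4\la\psi^2\nabla\eta\cdot A\nabla\eta\ra_0\to0$ as $n\to\infty$.

By rotational invariance,
$G[g(r)\cos\theta]=\varphi(r)\cos\theta$. For a smooth source the
solution is smooth, $\varphi(0)=0$, and the following sign rule
holds: {\em every maximal interval on which $\varphi>0$
($\varphi<0$) contains a point where $g>0$ ($g<0$).} To see this, let
$\psi$ equal $\varphi\cos\theta$ on that interval and zero elsewhere.
Using it as a test function we get
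$\la g\cos\theta\,\psi\ra_0={\cal E}(\psi)>0$. This is a form of the
classical variation-diminishing property of Sturm-Liouville
operators~\cite{Karlin}.

Consider in particular $\bm X=G\va=\chi(r)\va/r$. We claim that
\be\label{chi}
0\le\chi\le C\ln(2+r),\quad \chi'\ge\frac{c}{1+r}.
\ee
The sign rule gives $\chi\ge0$. With $w=r^{d-1}P_0$ and
$J=w(\alpha+Dr^2)\chi'$, the radial equation is
\be
J'=wN/r^2,\quad N=(d-1)\alpha\chi-r^3 .
\ee
Its right-hand side is integrable at infinity, and finiteness of
${\cal E}$ forces $J(\infty)=0$. Thus $J\le\int_r^\infty xw\,dx$, so
that $\chi'\le C/r$ for $r\ge1$, which is the upper bound. It follows
that $N\le-r^3/2$, and hence $\chi'\ge c/r$, at large $r$.

Suppose that $J$ has a largest zero $r_1>0$. Then $N(r_1)\ge0$, while
$N'<0$ wherever $J\le0$. Just to the left of $r_1$ we therefore have
$N>0$ and $J<0$, and these two inequalities sustain each other down
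to $r=0$. Then $\chi$ decreases from $\chi(0)=0$, which contradicts
$\chi\ge0$. Finally, $\chi'(0)>0$ by Hopf's boundary lemma applied to
$\chi\cos\theta$ in the half-space $a_\tau>0$. This proves
Eq.~(\ref{chi}).

The symmetric matrix $\nabla\bm X$ has eigenvalues $\chi'$ and
$\chi/r$, both at least $c/(1+r)$. Consequently,
\be\label{coercive}
\kappa\,\ve\cdot(\nabla\bm X)\ve\ge c .
\ee

\subsection{The conditional mean acceleration}\label{Sec:Mean}

{\em The model has a unique stationary distribution. Its density
$P(\vu,\va)$ is smooth and isotropic, each of its moments is bounded
uniformly for $0<\eps\le\eps_0$, and}
\be\label{mean}
\la\va|\vu\ra=0 .
\ee

We use a Lyapunov function with a corrector, as in the perturbed test
function method of homogenization. Fix $m>4$. Let $Y(u)$ be smooth
and nondecreasing, with $Y=0$ for $u\le R$ and $Y=u^m$ at large $u$.
Take $\bm X$ at $\alpha=\alpha(R)$ and put
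\be
W=Y+\eps\nabla_uY\cdot\bm X+\eps^2(1+r^2)^{(m-2)/2}.
\ee
By Eq.~(\ref{chi}), $W\to\infty$ at infinity. On the support of $Y$
we have $\ell=0$, $\nabla_uV=\vu$, and $L\bm X=-\va$, so that the
terms of order $\eps$ cancel:
\begin{eqnarray}
&&\eps^{-2}{\cal G}(Y+\eps\nabla_uY\cdot\bm X)\nonumber\\
&&\quad=\va\cdot(\nabla_u\nabla_uY)\bm X
-uY'\kappa\,\ve\cdot(\nabla\bm X)\ve\nonumber\\
&&\quad\le C(1+u)^{m-2}(1+r)^{3/2}-cu^m .
\end{eqnarray}
We used Eqs.~(\ref{chi}) and (\ref{coercive}). Since
$\nu_{\rm t}\ge Br$, we also have
\be
{\cal G}(1+r^2)^{(m-2)/2}\le C(1+u)(1+r)^{m-2}-cr^{m-1}.
\ee
Young's inequality absorbs the two mixed terms into the negative
ones, at the cost of $C(1+r)^{3m/4}$ and $C(1+u)^{m-1}$. As
$3m/4<m-1$, we obtain
\be\label{Lyapunov}
{\cal G}W\le\eps^2\,(C-cu^m-cr^{m-1}).
\ee
By the Foster-Lyapunov criterion~\cite{Meyn}, such an inequality
implies that the process does not explode, that a stationary
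distribution exists, and that any such distribution obeys
$\la u^m+r^{m-1}\ra\le C/c$. Here $m$ is arbitrarily large.

Since $\lambda^2<\alpha D$, the noises span all directions of $\va$,
and their commutators with the drift supply those of $\vu$. By
H\"ormander's theorem~\cite{Hormander} each stationary density is
smooth. Any smooth path $\vu(t)$ can be produced by a suitable
$\bm\sigma(t)$, so by the support theorem~\cite{Stroock} the density
is positive on a dense open set. Distinct ergodic distributions would
be mutually singular, and hence there is only one.

Uniqueness makes $P$ invariant under simultaneous rotations and
reflections of $\vu$ and $\va$. Thus the Cartesian components of
$\va$, and those normal to $\vu$, are symmetrically distributed, and
$\la\va|\vu\ra=\la a_\tau|u\ra\ve$. For any test function $y(u)$,
stationarity gives $0=\la{\cal G}y\ra=\eps\la y'(u)a_\tau\ra$, which
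proves Eq.~(\ref{mean}).

This last step is the usual kinematic one and holds for any
stationary isotropic motion. A skewed distribution with a nonzero
conditional mean, such as the one fitted in Ref.~\cite{Aringazin},
therefore cannot be carried over unchanged to $a_\tau$.

\section{The skewness}\label{Sec:Skewness}

\subsection{The exact relation}\label{Sec:Exact}

Let $M=e^{-V}P_0$, $f=P/M$, and
$\tilde A_{ij}=A_{ij}+\lambda(a_ie_j+e_ia_j)$. As quadratic forms,
$\tilde A\ge(1-|\lambda|/\sqrt{\alpha D})A\ge cA$.

{\em For every $\eps\le\eps_0$,}
\be\label{Clausius}
\eps\la a_\tau(\alpha's-\ell z)\ra=-I,\quad
I=\int\frac{\nabla f\cdot\tilde A\nabla f}{f}\,M,
\ee
{\em where the integral is over all $(\vu,\va)$ with $f>0$. If
$\lambda=0$ and $\alpha$ is not constant, then}
\be\label{strict}
\la\alpha'(u)\,a_\tau s\ra<0 .
\ee

To prove this, write ${\cal G}=\tilde L+\eps\tilde T$, where
$\tilde L\psi=P_0^{-1}\nabla\cdot(P_0\tilde A\nabla\psi)$ and
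\be
\tilde T=T+\ell\,[b(r^2\ve+a_\tau\va)-d\,\ve]\cdot\nabla .
\ee
By Eqs.~(\ref{kappa})--(\ref{z}), the vector field $M\tilde T$ has
divergence $M\omega$, with $\omega=a_\tau(\alpha's-\ell z)$. The
stationary Fokker-Planck equation is therefore
\be\label{FP}
\tilde Lf=\eps(\tilde Tf+\omega f).
\ee

Let $0\le\zeta\le1$ be smooth and compactly supported in
$(0,\infty)$. Define $\Theta$ by $\Theta''(x)=\zeta(x)/x$ and
$\Theta(0)=\Theta'(0)=0$, so that $f\Theta'-\Theta=\int_0^f\zeta$.
Multiply Eq.~(\ref{FP}) by $\Theta'(f)M$ and by a cutoff
$\eta(\vu/n,\va/n)$, and integrate by parts. The terms with
derivatives of the cutoff add up to
$\int\Theta(f)(\tilde L\eta+\eps\tilde T\eta)M$. They vanish as
$n\to\infty$, because $\Theta(f)/f$ is bounded and $P$ has all
moments. What remains is
\be
\int\zeta(f)\frac{\nabla f\cdot\tilde A\nabla f}{f}M
=-\eps\int\omega M\int_0^f\zeta(x)\,dx .
\ee
Letting $\zeta\uparrow1$ gives Eq.~(\ref{Clausius}), by monotone
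convergence on the left and dominated convergence on the right.

If $\lambda=0$ and $I=0$, then $f$ depends only on $\vu$, and
Eq.~(\ref{FP}) gives $\nabla_uf+sf\nabla_u\alpha=0$ for all $r$.
Since $s$ varies with $r$, both $f$ and $\alpha$ must be constant.
This proves Eq.~(\ref{strict}).

Equation~(\ref{Clausius}) is a Clausius relation in velocity space,
with $I$ as the entropy production. By Eq.~(\ref{mean}), we may
replace $s$ in Eq.~(\ref{strict}) by the positive increasing weight
$s-s|_{r=0}$. Thus for $\alpha'\ge0$ the mean of $a_\tau$, which is
zero, becomes negative once intense events are given this larger
weight.

\subsection{The conditional probability density function}
\label{Sec:Conditional}

For a function $y(r)$ denote
$\bar y=\la r\chi y\ra_0/\la r\chi\ra_0$, an average with a positive
weight. Define
\begin{eqnarray}
\phi&=&G\big[a_\tau\{\alpha'(\bar s-s)+\ell(z-\bar z)\}\big],
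\label{phi}\\
\rho&\propto&\exp\Big[-V+\int_0^uh\,du\Big],\quad
h=\ell\bar z-\alpha'\bar s,\label{rho}
\end{eqnarray}
with $\rho(\vu)$ normalized to unity.

{\em As $\eps\to0$, $P$ converges to $\rho P_0$ weakly and with all
moments. For every $\Psi(\vu,\va)$ that is odd in $\va$, polynomially
bounded, and continuous almost everywhere,}
\be\label{limit}
\la\Psi\ra=\eps\int\la\Psi\phi\ra_0\,\rho\,d\vu+o(\eps).
\ee

In this sense the odd part of $P(\va|\vu)$ is $\eps\phi P_0$, the
first Chapman-Enskog correction. We prove this without assuming that
an expansion in $\eps$ exists.

Inequality~(\ref{Poincare}), applied to $\sqrt f$ at each $\vu$,
gives
\be\label{Hellinger}
\int\big(\sqrt f-\la\sqrt f\ra_0\big)^2M\le CI .
\ee
With $\check P=P(\vu,-\va)$, it follows that
$\int(P^{1/2}-\check P^{1/2})^2\le CI$. For odd $\Psi$ we have
$\la\Psi\ra=\frac12\int\Psi(P-\check P)$, and the Cauchy-Schwarz
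inequality yields $\la\Psi\ra^2\le CI\la\Psi^2\ra$. Taking
$\Psi=\omega$, and using Eq.~(\ref{Clausius}) and the uniform moment
bounds, we get $I\le C\eps^2$. Hence
\be\label{bound}
|\la\Psi\ra|\le C\eps\la\Psi^2\ra^{1/2}
\ee
for all odd $\Psi$.

By the moment bounds, any sequence $\eps\to0$ has a subsequence along
which $P$ converges to a probability measure $\mu$. By
Eq.~(\ref{Hellinger}), $\mu=\hat\rho(d\vu)P_0\,d\va$ for some
isotropic measure $\hat\rho$. By Eq.~(\ref{bound}) and the Riesz
representation theorem, along a further subsequence
\be\label{weak}
\la\Psi\ra/\eps\to\int\Psi\hat\phi\,d\mu
\ee
for all odd continuous $\Psi$ of compact support, where
$\hat\phi\in L^2(\mu)$ is odd. For an odd smooth $\psi$ of compact
support $L\psi$ is odd too, and $\la{\cal G}\psi\ra/\eps=0$ becomes
\be\label{limiteq}
\int[\hat\phi L\psi+(T+\ell\Lambda)\psi]\,d\mu=0 .
\ee

Choose here $\psi=y(\vu)a_i\zeta(r)/\la a_i^2\zeta\ra_0$, with a
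fixed bump function $\zeta$ and an arbitrary test function $y$. This
gives $\int(\partial y/\partial u_i)\,d\hat\rho=\int yk_i\,d\hat\rho$,
where $k_i$ is locally integrable with respect to $\hat\rho$. The
gradient of $\hat\rho$ is thus a locally finite measure. Therefore
$\hat\rho$ has a density, which satisfies
$\nabla_u\hat\rho=-\bm k\hat\rho$ and is locally absolutely
continuous in $u>0$.

Since $\mu$ has a density, Eq.~(\ref{weak}) extends to all $\Psi$
allowed in Eq.~(\ref{limit}). One approximates $\Psi$ in $L^2(\mu)$
by odd continuous functions of compact support and applies
Eq.~(\ref{bound}) to the difference. In particular,
Eq.~(\ref{mean}) gives $\la a_\tau\hat\phi\ra_0=0$.

Integration by parts in Eq.~(\ref{limiteq}) now gives, for almost
every $\vu$,
\be\label{cell}
\hat\rho L\hat\phi=a_\tau[\hat\rho'+\hat\rho(V'+\alpha's-\ell z)].
\ee
Where $\hat\rho>0$, the uniqueness shown in Sec.~\ref{Sec:Local}
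implies $\hat\phi=-G[a_\tau g]$, with
$g=\hat\rho'/\hat\rho+V'+\alpha's-\ell z$. As $G$ is symmetric,
$0=\la a_\tau\hat\phi\ra_0=-\la r\chi g\ra_0/d$. Thus $\bar g=0$,
that is, $\hat\rho'=(h-V')\hat\rho$. This equation also holds almost
everywhere on the set $\hat\rho=0$. Hence $\hat\rho=\rho$ and
$\hat\phi=\phi$. The limit does not depend on the subsequence, which
completes the proof.

Neither $\phi$ nor $h$ depends on $V$. The choice
\be
V=u^2/2+\int_0^uh\,du
\ee
therefore makes the limiting velocity distribution Gaussian without
changing $\phi$. This choice meets our assumptions. Indeed, $h=0$ for
$u\ge R$, and $\bar s$ and $\bar z$ are smooth in $\alpha$. The
latter holds because all $\alpha$-derivatives of $\ln P_0$ are
bounded, so that the coercive form ${\cal E}$ depends smoothly on
$\alpha$ on a fixed Hilbert space.

\subsection{The signs of the odd moments}\label{Sec:Sign}

We now put $\lambda=0$ and come to the main result. In this case
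$\phi=\alpha'(u)\varphi(r)\cos\theta$, where
\be
\varphi\cos\theta=G[r(\bar s-s)\cos\theta].
\ee
For $q\ge0$, Eq.~(\ref{limit}) takes the form of Fourier's law,
\be\label{Fourier}
\la a_\tau|a_\tau|^{q-1}\,|\,u\ra
=-\eps K_q(\alpha)\,\alpha'(u)+o(\eps),
\ee
with $K_q=-\la|\cos\theta|^{q+1}\ra_0\la r^q\varphi\ra_0$. The
conditional average is understood over any fixed bin of speeds.

{\em For all positive $\nu_0$, $B$, $D$, $\alpha$, and in every
dimension, $K_q$ has the sign of $q-1$. If $\alpha(u)$ is
nondecreasing and not constant, then}
\be\label{main}
\lim_{\eps\to0}\frac{{\cal A}_q}{\eps}
=-\!\int\! u^qK_q\alpha'\rho\,d\vu\ \
\begin{cases}>0,&0\le q<1,\\ =0,&q=1,\\ <0,&q>1.\end{cases}
\ee
{\em The same signs hold with $a_\tau$ in place of $p$.}

Since $s$ is strictly increasing and $\bar s$ is one of its averages,
the source $r(\bar s-s)$ is positive below some $r_0>0$ and negative
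above it. By the sign rule of Sec.~\ref{Sec:Local}, each maximal
interval of positivity of $\varphi$ reaches below $r_0$, and each
maximal interval of negativity reaches above $r_0$. No negative
interval can therefore lie to the left of a positive one.

Moreover, $\varphi\not\equiv0$, and $\la r\varphi\ra_0=0$ by the
definition of $\bar s$, so that both signs occur. Hence there is an
$r_*>0$ such that
\be\label{crossing}
\varphi\ge0\ \ \mbox{for}\ r<r_*,\qquad
\varphi\le0\ \ \mbox{for}\ r>r_* .
\ee
Using $\la r\varphi\ra_0=0$ once more, we write
\be
\la r^q\varphi\ra_0=\la(r^{q-1}-r_*^{q-1})\,r\varphi\ra_0 .
\ee
The quantity averaged on the right is nonpositive for $q>1$ and
nonnegative for $q<1$, and in neither case is it identically zero.
This gives the sign of $K_q$. Equation~(\ref{main}) follows from
Eq.~(\ref{limit}) with $\Psi=u^qa_\tau|a_\tau|^{q-1}$, and the
statement for $a_\tau$ follows on omitting $u^q$.

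For small $\eps$, the case $q=0$ says that a particle spends more
than half of its time gaining energy. The case $q=3$ says that $p$
and $a_\tau$ are negatively skewed.

\subsection{The third-order moment}\label{Sec:Third}

The size of the effect can be seen at $B=0$, where the third moment
has a closed form. The tails of $P_0$ are then algebraic and our
control of the remainder does not apply. This subsection is therefore
a formal first-order calculation, and none of the results above
relies on it.

Let $\nu_0>4D$. The variance and flatness of a component under $P_0$
are
\be
m_2=\frac{\alpha}{\nu_0-2D},\quad F=\frac{3(\nu_0-2D)}{\nu_0-4D}.
\ee
We have $La_\tau=-(\nu_0-D)a_\tau$ and
$La_\tau^3=-3(\nu_0-3D)a_\tau^3+6\alpha a_\tau$, while
$\Lambda a_\tau=1$ and $\Lambda a_\tau^3=15a_\tau^2$. Multiplying
$L\phi=a_\tau(h+\alpha's-\ell z)$ by $a_\tau$ and by $a_\tau^3$ and
averaging, we get
\begin{eqnarray}
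&0=hm_2+m_2'-\ell,&\\
&-3(\nu_0-3D)\la a_\tau^3\phi\ra_0
=Fm_2(hm_2+2m_2')-15\ell m_2,&\nonumber
\end{eqnarray}
where $m_2'=dm_2/du$. Elimination of $h$ gives
\be\label{third}
\la a_\tau^3|u\ra\simeq
-\frac{m_2\,[\eps Fm_2'+(F-15)\lambda]}{3(\nu_0-3D)} .
\ee
The first term grows with the flatness. The second, with $\lambda$
defined by Eq.~(\ref{noises}), reverses its sign at $F=15$. Once the
conditional mean is zero, the sign of $\lambda$ alone does not
determine the sign of its contribution.

For $\lambda=0$, Eq.~(\ref{third}) reads
$\la a_\tau^3|u\ra\simeq-\tau_*m_2m_2'$ in dimensional variables,
where $\tau_*=F/[3(\nu_0-3D)]$ is a time. The DNS of
Ref.~\cite{Zamansky} give $m_2\propto\exp(u^2/9\bar u^2)$, with
$\bar u$ the {\it rms} value of a velocity component. Averaging over
a three-dimensional Gaussian velocity, we find
\be
\frac{\la p^3\ra}{\la p^2\ra^2}\simeq
-\frac{10}{27}\Big(\frac79\Big)^5\Big(\frac95\Big)^{7/2}
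\frac{\tau_*}{\bar u^2}\simeq-0.82\,\frac{\tau_*}{\bar u^2}.
\ee
In Kolmogorov units $\bar u^2=R_\lambda/\sqrt{15}$. For
$R_\lambda=193$, 275, 430, Ref.~\cite{Pumir} lists $\la p^2\ra=383$,
736, 1320 and $-\la p^3\ra=3870$, 12300, 32100. These values
correspond to $\tau_*=1.6$, 2.0, 2.5 Kolmogorov times. A relaxation
time of dissipative order thus suffices to produce the observed
asymmetry. This is only a check of the order of magnitude: with a
realistic flatness, the $B=0$ formula would require
$(\nu_0-3D)^{-1}$ to be well below the Kolmogorov time.

\section{Discussion and conclusions}\label{Sec:Conclusions}

(i) The model (\ref{model}) has a unique stationary state, with zero
conditional mean acceleration and symmetric Cartesian and normal
components. Its tangential component is asymmetric, as anticipated in
Ref.~\cite{Aringazin}.

(ii) This asymmetry does not require cross correlation of the noises.
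With a frozen velocity, growth of $\alpha$ was found to symmetrize
the distribution~\cite{Aringazin}. With an evolving velocity the same
growth creates asymmetry, Eq.~(\ref{strict}), for all $\nu_0$, $B$,
$D$, and $\eps$. A decelerating particle arrives from higher speeds,
where the noise is stronger, and carries a larger acceleration with
it.

(iii) For separated time scales the signs of all the moments
${\cal A}_q$ are given by Eq.~(\ref{main}) and coincide with those
found in DNS~\cite{Cencini}. They do not depend on the parameters, on
the potential $V$, or on the dimension. They hold in particular for
the values $D=1.100$, $B=0.155$, $\nu_0=2.910$ of
Ref.~\cite{Aringazin}, with its law $\alpha=e^{u/3}$ smoothed at the
origin and leveled off at large speed.

(iv) Equations~(\ref{phi})--(\ref{limit}) give the leading
conditional and marginal statistics when both $\alpha$ and $\lambda$
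depend on the velocity. The two contributions to the asymmetry add.

Some limitations and a possible test should be mentioned.

(a) These are results on a Langevin model, not on the Navier-Stokes
equation, and they use the RIN prescription for the drift. An extra
force $\eps P_0^{-1}\partial_\alpha(\kappa P_0)\nabla_u\alpha$, tuned
to the gradient of the noise intensity, would make $e^{-V}P_0$
stationary at $\lambda=0$ and remove the asymmetry.

(b) Equation~(\ref{main}) fixes the sign of ${\cal A}_q$ below a
threshold in $\eps$, which may depend on $q$ and which we have not
estimated. The Reynolds-number dependence of $\nu_0$, $B$, and $D$ is
not specified by the model, so we do not predict the scaling of
${\cal A}_q$ with $R_\lambda$.

(c) Equation~(\ref{Fourier}) is local in the speed. It predicts that
$\la a_\tau^3|u\ra$ is opposite in sign to the slope of the
conditional variance, since
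$\partial_\alpha\la r^2\ra_0=\la r^2s\ra_0>0$. Existing DNS data in
two and three dimensions would suffice to test this.

\end{document}
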